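\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The Smoluchowski--Kramers limit with L\'evy noise,\\ state-dependent friction and a reflecting wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the small-mass limit of a Langevin particle that is driven by L\'evy noise, has a position-dependent friction matrix, and is reflected elastically at the wall of a smooth bounded domain. The domain need not be convex. When the noise has a nondegenerate Brownian part, the friction is arbitrary. For purely stable noise of any index, the coefficients are required to commute with the reflection on the wall. The limit is a strong Feller process with a noise-induced drift and an oblique boundary condition. Each of its jumps is the total displacement along a damped billiard trajectory, and in general it follows neither the It\^o nor the Marcus rule. The proof extends the Lyapunov-equation method of Hottovy, McDaniel, Volpe and Wehr and needs no bounds on the derivatives of the billiard flow.
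\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a smooth bounded domain with inward unit normal $n$, and consider the system
\begin{equation}\label{SDE}
\begin{cases}
dx^m_t=v^m_t\,dt,\\
m\,dv^m_t=[F(x^m_t)-\gamma(x^m_t)v^m_t]\,dt+\sigma(x^m_t)\,dW_t+G(x^m_t)\,dL_t,\\
v^m_t=R_{x^m_t}v^m_{t-}\quad\text{when }x^m_t\in\partial D .
\end{cases}
\end{equation}
Here $W$ is a Wiener process, $L$ is an independent pure-jump L\'evy process with L\'evy measure $\nu$, the star denotes transposition, and $R_x=I-2n(x)n(x)^*$ is the specular reflection. The system describes a particle in a container that receives both thermal noise and impulsive kicks. The friction matrix $\gamma$ need not be symmetric, and no fluctuation-dissipation relation is imposed.

A particle that receives momentum $p$ at $x$ coasts along the \emph{flight}
\begin{equation}\label{flight}
\dot x_s=p_s,\qquad \dot p_s=-\gamma(x_s)p_s,\qquad p_s=R_{x_s}p_{s-}\ \text{ on }\partial D,
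\end{equation}
and comes to rest at $\eta(x,p)=\lim_{s\to\infty}x_s$. Theorem~\ref{main} shows that, as $m\to0$, the position $x^m$ converges to the Markov process with generator
\begin{equation}\label{gen}
\begin{split}
\cL\phi(x)={}&(\gamma^{-1}F+S)\cdot\nabla\phi+\tfrac12(\gamma^{-1}\sigma)(\gamma^{-1}\sigma)^*:\nabla^2\phi\\
&+\int\big[\phi(\eta(x,Gz))-\phi(x)-1_{|z|\le1}\,\gamma^{-1}Gz\cdot\nabla\phi\big]\nu(dz),
\end{split}
\end{equation}
acting on the space
\[
\cN=\{\phi\in C^\infty(\bar D):\ \gamma^{-1}n\cdot\nabla\phi=0\text{ on }\partial D\}.
\]
The coefficients are evaluated at $x$. With summation over repeated indices, the noise-induced drift is
\begin{equation}\label{lyap}
S_i=\partial_l(\gamma^{-1})_{ij}J_{jl},\qquad\text{where}\qquad \gamma J+J\gamma^*=\sigma\sigma^* .
\end{equation}

For Brownian noise and no wall, the limit was obtained by Freidlin \cite{Fr} for constant friction and by Hottovy, McDaniel, Volpe and Wehr \cite{HMVW} for an arbitrary friction matrix. Formula \eqref{lyap} is from \cite{HMVW}. That result has since been extended to unbounded coefficients \cite{HHV} and made uniform in time \cite{XZ}. With elastic reflection, Spiliopoulos \cite{Sp} treated constant friction in a half-space. Costantini \cite{Co} and Costantini and Kurtz \cite{CK} derived reflected diffusions from velocity-jump processes. For jump noise and no wall, Zhao and Wang \cite{ZW} obtained rates with constant friction, and Chechkin and Pavlyukevich \cite{CP} discussed how inertia affects the interpretation of the noise. Recently Liu, Jiang and Wang \cite{LJW} studied a wave equation with L\'evy noise and state-dependent damping.

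The closest work with both jumps and a wall is by Cesbron \cite{Ce}, following the whole-space result \cite{CMT}. He introduced the map $\eta$ for $\gamma=G=I$ and proved the limit for stable noise in a half-space and a ball. His proof uses the explicit equilibrium and estimates on the derivatives of $\eta$, and he identifies the latter as the obstacle to other domains. Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ} studied the corresponding mirror-reflection operator in a half-space and asked whether it defines a Markov process in a general domain. A different problem, with diffusive walls in convex domains, is treated in \cite{BF}. To our knowledge, the limit of \eqref{SDE} with a state-dependent friction matrix and a wall has not been identified before, even when $L=0$. In this setting there is in general no explicit equilibrium, and $\eta$ is not smooth.

The starting point is the idea of \cite{HMVW}: integrate by parts, which replaces $x$ by $x+\gamma^{-1}(x)mv$, and evaluate the remaining term $mvv^*dt$ through a Lyapunov equation. We do this for momenta below a level $\delta$, using perturbed test functions \cite{PSV}. Above that level, the Lyapunov equation becomes a transport equation for the occupation measure of the momentum, which we solve by positivity and conservation of mass. This requires the limit to be absolutely continuous, so we prove that first, before identifying the limit. Both this step and uniqueness come from a perturbation argument in the spirit of Stroock \cite{St}.

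Section~\ref{sec:main} contains the theorem and its proof. Section~\ref{sec:1d} computes the limit in one dimension, and Section~\ref{sec:ex} gives applications. Section~\ref{sec:marcus} compares the limit with the It\^o and Marcus forms.

\section{The small-mass limit}\label{sec:main}

We use the momentum $p=mv$ and write $y=(x,p)\in E=\bar D\times\R^d$. The norm of $C^k(\bar D)$ is $\|\cdot\|_k$, and $\la f,\psi\ra=\int\psi\,df$. Constants may depend on the domain, the coefficients and the time horizon $T$. They do not depend on $m$, $\delta$ or the test functions.

\begin{assumption}\label{A1}
$D$ is bounded and connected, with $C^\infty$ boundary. The coefficients $F,\gamma,\sigma,G$ are $C^\infty$ on $\bar D$, the $d\times d$ matrix $G$ is invertible, and $\gamma(x)\xi\cdot\xi\ge c_0|\xi|^2$ for some $c_0>0$.
\end{assumption}

\begin{assumption}\label{A2}
The measure $\nu$ is absolutely continuous (possibly zero). For some $\alpha\in(0,2)$ and $0<\theta<\min(\alpha,1)$,
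\[
\nu(|z|>u)\le Cu^{-\alpha}\quad(0<u\le1),\qquad \int_{|z|>1}|z|^\theta\,\nu(dz)<\infty .
\]
\end{assumption}

\begin{assumption}\label{A3}
One of the following holds.

\emph{Case I.} The matrix $\sigma\sigma^*$ is positive definite on $\bar D$.

\emph{Case II.} $\sigma=0$ and $\E e^{i\xi\cdot L_t}=e^{-t|\xi|^\alpha}$. If $\alpha\le1$, then $F=0$. For $x\in\partial D$, the matrix $R_x$ commutes with $\gamma(x)$ and with $GG^*(x)$.
\end{assumption}

In Case I we may increase $\alpha$, so we take $\alpha>1$. Set $\bar\alpha=2$ in Case I and $\bar\alpha=\alpha$ in Case II. Let $\nu_x$ be the image of $\nu$ under $G(x)$.

Fix a smooth function $r$ that equals the signed distance to $\partial D$ (positive inside) in a tubular neighborhood of half-width $4r_0$, and satisfies $|r|\ge4r_0$ elsewhere. In that neighborhood, extend $n$ and $R_x$ by setting $n=\nabla r$. Let $\zeta$ be a smooth even cutoff, nonincreasing on $[0,\infty)$, equal to $1$ on $[-2r_0,2r_0]$ and supported in $(-3r_0,3r_0)$.

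In the interior, the generator of \eqref{SDE} is $m^{-1}\cV+\cK$, where
\begin{align*}
\cV\psi&=p\cdot\nabla_x\psi-\gamma p\cdot\nabla_p\psi,\\
\cK\psi&=F\cdot\nabla_p\psi+\tfrac12\sigma\sigma^*:\nabla_p^2\psi+\int\big[\psi(x,p+Gz)-\psi-1_{|z|\le1}Gz\cdot\nabla_p\psi\big]\nu(dz).
\end{align*}
For $x\in\partial D$ and $p\cdot n>0$, let $[\psi]=\psi(x,p)-\psi(x,R_xp)$ be the change of $\psi$ in a collision. Call $\psi\in C_c^2(E)$ \emph{admissible} if $[\psi]\ge0$, and \emph{specular} if $[\psi]=0$. A measurable family $(f_t)_{t\ge0}$ of probability measures on $E$ is a \emph{weak solution} of \eqref{SDE} if
\begin{equation}\label{weak}
\cB_{s,t}(\psi):=\la f_t-f_s,\psi\ra-\int_s^t\la f_u,m^{-1}\cV\psi+\cK\psi\ra\,du\ \ge0
\end{equation}
for all $s\le t$ and all admissible $\psi$. In particular, $\cB_{s,t}(\psi)=0$ for specular $\psi$. A \emph{solution process} is a progressively measurable process $y_t$ for which $\psi(y_t)-\int_0^t(m^{-1}\cV+\cK)\psi(y_u)\,du$ is a submartingale for every admissible $\psi$. This is the formulation of Stroock and Varadhan \cite{SV}. By It\^o's formula, it includes every process that obeys \eqref{SDE} between locally finitely many collisions.

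\begin{remark}
The usual weak formulation uses only specular test functions. It implies \eqref{weak} when the measures $f_t$ do not charge the wall. To see this, let $\psi$ be admissible and put $\psi_o=\frac12(\psi(x,p)-\psi(x,R_xp))$. Then $\psi-\zeta(r/\epsilon)\psi_o$ is specular. As $\epsilon\to0$, every term of $\cB_{s,t}(\zeta(r/\epsilon)\psi_o)$ tends to zero except
$-(m\epsilon)^{-1}\int_s^t\la f_u,\zeta'(r/\epsilon)(p\cdot n)\psi_o\ra du$. This term has nonnegative lower limit because $(p\cdot n)\psi_o\ge-Cr$.
\end{remark}

We show below that $\cL\phi$ is defined almost everywhere and belongs to $L^\infty(D)$ for $\phi\in\cN$. A \emph{solution of the limiting equation} is a weakly continuous family $(\rho_t)$ of probability measures on $\bar D$, absolutely continuous for almost every $t$, such that
\begin{equation}\label{limit}
\la\rho_t,\phi\ra=\la\rho_0,\phi\ra+\int_0^t\la\rho_u,\cL\phi\ra\,du\qquad(\phi\in\cN,\ t\ge0).
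\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold.
\begin{enumerate}
\item[(i)] For every probability measure $\rho_0$ on $\bar D$, equation \eqref{limit} has exactly one solution. It equals $\rho_0\Pi_t$, where $\Pi_t$ is the transition semigroup of a Feller process $X$. For $t>0$, the map $x\mapsto\Pi_t(x,\cdot)$ is H\"older continuous in total variation.
\item[(ii)] For each $m>0$, a weak solution of \eqref{SDE} exists for every initial law with $\la f_0,|p|^\theta\ra<\infty$. Let $f^m$ be any weak solutions, with position marginals $\rho^m_t$, such that $\rho_0^m\to\rho_0$ weakly and $\la f_0^m,|p|^\theta\ra\to0$. Then
\[
\lim_{m\to0}\ \sup_{t\le T}\big|\la\rho^m_t-\rho_0\Pi_t,g\ra\big|=0\qquad\text{for all }g\in C(\bar D),\ T<\infty.
\]
\item[(iii)] For solution processes with such initial laws, the finite-dimensional distributions of $x^m$ converge to those of $X$ started from $\rho_0$.
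\end{enumerate}
\end{theorem}

The hypothesis in (ii) holds, for example, for a fixed initial position and velocity. Uniqueness for fixed $m$ is neither claimed nor needed. Before the proof, we set up the semigroup estimates that it uses.

\subsection{Estimates for a model semigroup}

\begin{lemma}\label{L1}
Let $A=a:\nabla^2+b\cdot\nabla$ have smooth coefficients, with $a$ positive definite on $\bar D$. With the boundary condition of $\cN$, the operator $A$ generates a strongly continuous contraction semigroup $P_t$ on $C(\bar D)$, and its domain contains $\cN$. For $t>0$, $k\ge0$ and $1<q<\infty$, we have $P_tg\in\cN$ and
\[
\|P_tg\|_k\le C(t\wedge1)^{-(k+d/q)/2}\|g\|_{L^q}.
\]
\end{lemma}

This is standard, since the boundary condition is nontangential: $n\cdot\gamma^{-1}n>0$. Generation in $C(\bar D)$ and analyticity in $L^q$ are in \cite[Section 3.1]{Lu}. Elliptic regularity then gives $\|P_tg\|_{W^{2j,q}}\le Ct^{-j}\|g\|_{L^q}$ for $t\le1$, and the Gagliardo--Nirenberg inequality gives the stated bound. In particular, $\cN$ is dense in $C(\bar D)$.

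We define a model operator $\cL_0$ and its semigroup $U_t$. In Case I, let $\cL_0=A$ be the first line of \eqref{gen}, and let $U_t=P_t$. In Case II, $\gamma^{-1}n$ is parallel to $n$, so $\cN$ consists of Neumann functions. There we take $A=a:\nabla^2$ with $a=(\gamma^{-1}G)(\gamma^{-1}G)^*$, and set
\[
\cL_0\phi=\int_0^\infty(P_t\phi-\phi)\,\mu(dt),\qquad \mu(dt)=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\,t^{-1-\alpha/2}dt .
\]
By Phillips' theorem \cite[Theorem 32.1]{Sa}, this is the generator of $U_t=\E P_{\tau_t}$, where $\tau$ is the $\alpha/2$-stable subordinator. The variable $\tau_t$ has the law of $t^{2/\alpha}\tau_1$, and all negative moments of $\tau_1$ are finite. So in both cases $U_tg\in\cN$ for $t>0$, and
\begin{equation}\label{U}
\|U_tg\|_k\le Ct^{-(k+d/q)/\bar\alpha}\|g\|_{L^q}\qquad(0<t\le T).
\end{equation}

For $0<\delta\le\delta_0$, where $\delta_0\le1$ is fixed in Lemma~\ref{L5}, define
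\[
\begin{array}{lll}
\text{Case I:}& e_\delta(\phi)=\delta\|\phi\|_3+\delta^{2-\alpha}\|\phi\|_2,& N_\delta(\phi)=e_\delta(\phi)+\delta^{1-\alpha}\|\phi\|_1+\delta^{-\alpha}\|\phi\|_0;\\[3pt]
\text{Case II:}& e_\delta(\phi)=\delta^{2-\alpha}\|\phi\|_1,& N_\delta(\phi)=e_\delta(\phi)+\|F\|_0\|\phi\|_1+\delta^{-\alpha}\|\phi\|_0 .
\end{array}
\]
Let $N(\phi)=\inf_\delta N_\delta(\phi)$. Note that $e_\delta(\phi)\to0$ as $\delta\to0$.

\begin{lemma}\label{L2}
There are $q<\infty$ and $\kappa<1$ with the following property. Let $(w_t)$ be a bounded, weakly continuous family of signed measures on $\bar D$, and let $\ell$ be nondecreasing. Suppose that
\begin{equation}\label{relaxed}
\Big|\la w_t-w_s,\phi\ra-\int_s^t\la w_u,\cL_0\phi\ra du\Big|\le CN(\phi)(\ell(t)-\ell(s))\qquad(\phi\in\cN,\ s\le t\le T).
\end{equation}
Then, for $g\in C(\bar D)$ and $t\le T$,
\[
|\la w_t,g\ra-\la w_0,U_tg\ra|\le C\|g\|_{L^q}\int_{[0,t)}(t-u)^{-\kappa}\,d\ell(u).
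\]
\end{lemma}

\begin{proof}
In \eqref{U}, take $\delta=\delta_0(t/T)^{3/(2+2\alpha)}$ in Case I and $\delta=\delta_0(t/T)^{1/(2\alpha)}$ in Case II. This gives
\[
N(U_tg)\le Ct^{-\kappa}\|g\|_{L^q},\qquad \kappa=\kappa_0+\frac d{\bar\alpha q}.
\]
Here $\kappa_0=3\alpha/(2+2\alpha)$ in Case I. In Case II, $\kappa_0=1/2$ if $F=0$ and $\kappa_0=1/\alpha$ otherwise. Since $\kappa_0<1$ in each case, we can fix $q$ so large that $\kappa<1$.

Put $\phi_u=U_{t-u}g$. On $[0,t-\epsilon]$ we have $\partial_u\phi_u=-\cL_0\phi_u$, and this function is continuous in the supremum norm. On each interval $[u,u']$ of a partition of $[0,t-\epsilon]$, write
\[
\la w_{u'},\phi_{u'}\ra-\la w_u,\phi_u\ra=\la w_{u'}-w_u,\phi_u\ra+\la w_{u'},\phi_{u'}-\phi_u\ra ,
\]
and apply \eqref{relaxed} to the first term. After summation, the two contributions containing $\cL_0$ cancel as the mesh tends to zero. The remainders are bounded by the stated integral. Now let $\epsilon\to0$.
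\end{proof}

\subsection{Flights and momentum estimates}

We begin the proof of Theorem~\ref{main}. Write $\Theta_sy=(x_s,p_s)$ for the flight \eqref{flight}. A flight that starts on the wall with $p\cdot n<0$ is reflected at once. Call a flight \emph{regular} on a time interval if it meets the wall finitely often in each bounded subinterval, and never tangentially. Reflections preserve $|p|$, so
\begin{equation}\label{decay}
|p_{s'}|\le e^{-c_0(s'-s)}|p_s|\qquad(s\le s').
\end{equation}
Thus $\eta(y)$ exists whenever the flight is regular on $[0,\infty)$. The next lemma is the classical argument for billiards \cite[Chapter 6]{CFS}, adapted to friction.

\begin{lemma}\label{L3}
For almost every $y$, the flight is regular on $\R$. Each $\Theta_s$ maps absolutely continuous measures to absolutely continuous measures.
\end{lemma}

\begin{proof}
By the implicit function theorem, $\Theta_s$ is a smooth injective map on the open set of interior points whose flight is regular on $[0,s]$ and ends in the interior. The vector field has divergence $-\operatorname{tr}\gamma$, and reflection preserves the flux measure $|p\cdot n|\,dS\,dp$. Hence the Jacobian of $\Theta_s$ lies between $e^{-Cs}$ and $e^{Cs}$.

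Likewise, the map $(s,w)\mapsto\Theta_{-s}w$, where $w$ is an incoming state on the wall, has Jacobian at most $e^{Cs}|p\cdot n|$. The pairs $(s,w)$ correspond one-to-one to pairs consisting of an initial point and one of its collisions. Count the collisions that occur before time $T$ and before any loss of regularity. The integral of this number over $\{|p|\le K\}$ is therefore at most
\[
Te^{CT}\int_{\partial D\times\{|p|\le K\}}|p\cdot n|\,dS\,dp<\infty .
\]
So collisions accumulate only for a null set of initial points. The same parametrization shows that the flights which hit the wall at a prescribed time form a null set.

The points whose first contact with the wall is tangential lie in a smooth image of $\R\times\{x\in\partial D,\ p\cdot n=0\}$. This manifold has dimension $2d-1$, so these points form a null set. A flight that grazes after finitely many collisions belongs to this set at some rational time. By the Jacobian bound, such flights also form a null set. Negative times are treated in the same way.
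\end{proof}

From now on, $f^m$ is as in Theorem~\ref{main}(ii). Set $h_\delta(p)=(1+|p/\delta|^2)^{\theta/2}-1$ for $0<\delta\le1$.

\begin{lemma}\label{L4}
As $m\to0$, we have $\sup_{t\ge0}\la f^m_t,|p|^\theta\ra\to0$. For fixed $\delta$, uniformly in $s\le t$,
\begin{equation}\label{energy}
\frac1m\int_s^t\la f^m_u,h_\delta\ra\,du\le C\delta^{-\bar\alpha}(t-s)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Direct computation gives $\cV h_\delta\le-c_0\theta h_\delta$. The function $h_1$ is $\theta$-H\"older and has bounded first and second derivatives. It follows that $\cK h_\delta\le C\delta^{-\bar\alpha}$. In Case II this uses the scaling and symmetry of $\nu$, and the assumption that $\alpha>1$ if $F\ne0$.

Let $\varphi_j$ be smooth, concave and nondecreasing, equal to the identity on $[0,j]$ and constant on $[j+1,\infty)$. Up to an additive constant, $\varphi_j(h_\delta)$ is a specular test function. Concavity gives $\cK\varphi_j(h_\delta)\le\varphi_j'(h_\delta)\cK h_\delta$. Insert this function in \eqref{weak} and let $j\to\infty$. For $H(t)=\la f^m_t,h_\delta\ra$ we obtain
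\[
H(t)+\frac{c_0\theta}m\int_s^tH(u)\,du\le H(s)+C\delta^{-\bar\alpha}(t-s)\qquad(s\le t).
\]
Thus $H$ has no upward jumps, and it cannot increase while it exceeds $Cm\delta^{-\bar\alpha}/(c_0\theta)$. Hence $\sup_tH(t)\le H(0)+Cm\delta^{-\bar\alpha}$, which tends to zero. Both claims follow, because $|p|^\theta\le\delta^\theta(1+h_\delta)$ and $\delta$ is arbitrary.
\end{proof}

In particular, for every bounded continuous function $g$ on $E$,
\begin{equation}\label{freeze}
\sup_t\big|\la f^m_t,g\ra-\la\rho^m_t,g(\cdot,0)\ra\big|\to0 .
\end{equation}
Let $\chi_\delta(p)=\chi(|p|/\delta)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Then $\cV\chi_\delta\ge0$. Testing \eqref{weak} with $\chi_\delta$ and using \eqref{freeze} gives the mass balance
\begin{equation}\label{mass}
\frac1m\int_s^t\la f^m_u,\cV\chi_\delta\ra du=\int_s^t\Big\la\rho^m_u,\int(1-\chi_\delta)\,d\nu_x\Big\ra du+o(1)\le C\delta^{-\alpha}(t-s)+o(1).
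\end{equation}

\paragraph{Existence for fixed $m$.}
Choose absolutely continuous laws $f_0^k\to f_0$ with bounded $\theta$-moments, and put $\xi_u(x)=uF(x)+\sigma(x)W_u+G(x)L_u$. Consider the process that follows $\Theta_{t/m}$ and, at the times of a Poisson process of rate $k$, receives independent kicks $p\mapsto p+\xi_{1/k}(x)$. For fixed noise, a kick preserves Lebesgue measure on $E$. By Lemma~\ref{L3}, the process is almost surely well defined. Its law $f^k_t$ satisfies \eqref{weak} with $\cK\psi$ replaced by
\[
k\int_0^{1/k}\E\,(\cK\psi)(x,p+\xi_u(x))\,du ,
\]
which converges uniformly to $\cK\psi$. The proof of Lemma~\ref{L4} bounds the $\theta$-moments of $f_t^k$ uniformly for $t\le T$.

For admissible $\psi$, the function $\la f^k_t,\psi\ra+C_{\psi,m}t$ is nondecreasing. Every $\psi\in C^2_c(E)$ is a difference of admissible functions: add a large multiple of $\chi_K\,p\cdot\nabla r$ with $K$ large. Helly's theorem and tightness therefore give a subsequence along which $f^k_t$ converges weakly for every $t$. The limit satisfies \eqref{weak} by dominated convergence.

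\subsection{Integration by parts and the Lyapunov equation}

The integration by parts of \cite{HMVW} amounts to the identity
\begin{equation}\label{ibp}
\cV(x+\gamma^{-1}p)_i=\partial_l(\gamma^{-1})_{ij}\,p_jp_l .
\end{equation}
We use it to construct test functions adapted to the wall.

\begin{lemma}\label{L5}
There is $\delta_0\in(0,1]$ such that each $\phi\in\cN$ has an extension $\Psi\in C^2(\bar D\times\{|p|\le\delta_0\})$ with $\Psi(x,0)=\phi(x)$, $\nabla_p\Psi(x,0)=(\gamma^{-1})^*\nabla\phi(x)$, and
\[
\begin{array}{lll}
\text{Case I:}&|\cV\Psi|\le C\|\phi\|_3|p|^3,& |[\Psi]|\le C\|\phi\|_2\,|p|\,|p\cdot n|;\\[3pt]
\text{Case II:}&|\cV\Psi|\le C\|\phi\|_1|p|^2,&[\Psi]=0 .
\end{array}
\]
For $\delta\le\delta_0$, put $\psi_\delta=\chi_\delta\Psi$. The first two terms of $\cK\psi_\delta(x,0)$ add up to the first line of \eqref{gen}, and
\begin{equation}\label{compare}
\|\cK\psi_\delta(\cdot,0)-\cL_0\phi\|_0+\delta^{-\alpha}\sup_{|p|\le\delta}|\Psi|\le CN_\delta(\phi).
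\end{equation}
\end{lemma}

\begin{proof}[Proof in Case I]
Let $H$ be the symmetric part of the matrix with entries $\partial_l\big((\gamma^{-1})_{ij}\partial_i\phi\big)$, indexed by $(j,l)$. The symmetric matrix $Y=\int_0^\infty e^{-s\gamma^*}He^{-s\gamma}ds$ solves the adjoint Lyapunov equation $\gamma^*Y+Y\gamma=H$, and $\|Y\|_k\le C\|\phi\|_{k+2}$. Set
\[
\Psi=\phi+\nabla\phi\cdot\gamma^{-1}p+p\cdot Yp .
\]
The linear and quadratic terms of $\cV\Psi$ cancel, leaving $\cV\Psi=p_l\,p\cdot(\partial_lY)p$. On the wall, with $p_\top=p-(p\cdot n)n$,
\[
[\Psi]=2(p\cdot n)\,\gamma^{-1}n\cdot\nabla\phi+4(p\cdot n)\,n\cdot Yp_\top ,
\]
and the first term vanishes. By \eqref{lyap},
\[
\tfrac12\sigma\sigma^*:\nabla_p^2\Psi=Y:(\gamma J+J\gamma^*)=H:J=S\cdot\nabla\phi+\gamma^{-1}J:\nabla^2\phi .
\]
The symmetric part of $\gamma^{-1}J$ is $\frac12(\gamma^{-1}\sigma)(\gamma^{-1}\sigma)^*$. This identifies the first two terms of $\cK\psi_\delta(x,0)$.

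Consequently, $\cK\psi_\delta(x,0)-\cL_0\phi(x)$ is the integral term of $\cK\psi_\delta(x,0)$. Take $c\le1$ so small that $|z|\le c\delta$ implies $|Gz|\le\delta/2$. The region $|z|\le c\delta$ contributes at most $C\delta^{2-\alpha}\|\phi\|_2$. On the remaining region, use
\[
\sup_{|p|\le\delta}|\Psi|\le C\sum_{k=0}^2\delta^k\|\phi\|_k,\qquad \nu(|z|>c\delta)\le C\delta^{-\alpha},\qquad \int_{c\delta<|z|\le1}|z|\,\nu(dz)\le C\delta^{1-\alpha}.
\]
This proves \eqref{compare}.
\end{proof}

\begin{proof}[Proof in Case II]
Let $M(x)=x-2r(x)n(x)$ be the mirror map. Extend $\phi$ to $\R^d$ by $\tilde\phi=\zeta(r)\,\phi\circ M$ outside $D$. The Neumann condition makes $\tilde\phi$ of class $C^2$. Also $|\tilde\phi|\le\|\phi\|_0$ and $|\nabla\tilde\phi|\le C\|\phi\|_1$.

Put $w=\gamma^{-1}(x)p$. For $x$ near the wall and $|p|\le\delta_0$ with $\delta_0$ small, set
\[
w_n=w\cdot n(x),\qquad \xi=x+w-w_nn(x),\qquad \Lambda_0=\xi+\big(r(x)+w_n-r(\xi)\big)n(\xi).
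\]
Thus $\Lambda_0$ lies on the normal line through $\xi$, at signed distance $r(x)+w_n$ from the wall. On all of $\bar D$, define
\[
\Lambda=x+w+\zeta(r(x))(\Lambda_0-x-w),\qquad \Psi=\tilde\phi\circ\Lambda .
\]
The smooth function
\[
\Lambda_0-x-w=w_n(n(\xi)-n(x))+(r(x)-r(\xi))n(\xi)
\]
vanishes to second order at $p=0$. With \eqref{ibp}, this gives
\begin{equation}\label{Lambda}
|\Lambda-x-\gamma^{-1}p|+|\cV\Lambda|\le C|p|^2 .
\end{equation}
On the wall, replacing $p$ by $R_xp$ replaces $w$ by $R_xw$. This fixes $\xi$ and changes the sign of $w_n$, so it replaces $\Lambda$ by $M\Lambda$. Hence $[\Psi]=0$. All assertions except \eqref{compare} now follow.

Let $\beta_t$ be a Brownian motion with generator $\Delta$. We claim that
\begin{equation}\label{heat}
\big|P_t\phi(x)-\E\tilde\phi(x+a(x)^{1/2}\beta_t)\big|\le Ct\|\phi\|_1\qquad(x\in\bar D,\ t\le1).
\end{equation}
The mirror extension of $P_t\phi$ solves $\partial_tu=\tilde a:\nabla^2u+\tilde b\cdot\nabla u$ on $\{r>-2r_0\}$. Here $\tilde b$ is bounded, $\tilde a=a$ in $\bar D$, and $\tilde a=(DM\,a\,DM^*)\circ M$ outside. On the wall, $DM=R_x$ and $R_xaR_x=a$. So $\tilde a$ is continuous, and hence Lipschitz. Extend the coefficients to $\R^d$, keeping $\tilde b$ bounded and $\tilde a$ bounded, Lipschitz and uniformly positive.

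Let $dZ=\tilde b(Z)dt+\tilde a(Z)^{1/2}d\beta$ with $Z_0=x$. A weak solution exists by Girsanov's theorem. Since $\E\sup_{s\le t}|Z_s-x|^2\le Ct$, the process leaves the ball of radius $r_0$ about $x$ before time $t$ with probability at most $Ct$. It\^o's formula up to this exit gives $|P_t\phi(x)-\E\tilde\phi(Z_t)|\le Ct\|\phi\|_0$. The It\^o isometry gives $\E|Z_t-x-a(x)^{1/2}\beta_t|\le Ct$. Together these prove \eqref{heat}.

We have $\nu(dz)=\int\mathbb P(\beta_t\in dz)\mu(dt)$, and $\gamma^{-1}G\beta_t$ has the law of $a^{1/2}\beta_t$. Therefore
\[
\cL_1\phi(x):=\mathrm{p.v.}\!\int[\tilde\phi(x+\gamma^{-1}Gz)-\phi(x)]\,\nu(dz)=\int_0^\infty\big[\E\tilde\phi(x+a(x)^{1/2}\beta_t)-\phi(x)\big]\mu(dt).
\]
Use \eqref{heat} for $t\le\delta^2$ and the supremum norm for $t>\delta^2$. This gives $\|\cL_1\phi-\cL_0\phi\|_0\le CN_\delta(\phi)$. Finally,
\[
|\cK\psi_\delta(x,0)-\cL_1\phi(x)|\le C\|F\|_0\|\phi\|_1+\int\big|\psi_\delta(x,Gz)-\tilde\phi(x+\gamma^{-1}Gz)\big|\,\nu(dz).
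\]
The integrand is at most $C\|\phi\|_1|z|^2$ for $|z|\le c\delta$, by \eqref{Lambda}, and at most $2\|\phi\|_0$ elsewhere. This proves \eqref{compare}.
\end{proof}

The same functions control the jumps of the limit. For a regular flight, put
\[
I_\delta(y)=\int_0^\infty(\Psi\,\cV\chi_\delta)(\Theta_sy)\,ds .
\]
Since $\cV\chi_\delta\ge0$ and $\chi_\delta(p_s)\to1$, we have $|I_\delta|\le(1-\chi_\delta(p))\sup_{|p|\le\delta}|\Psi|$.

\begin{lemma}\label{L6}
For $\phi\in\cN$ and almost every $x$, the integral in \eqref{gen} converges absolutely, and
\begin{equation}\label{jump}
\Big|\cL\phi(x)-\cK\psi_\delta(x,0)-\int I_\delta(x,p)\,\nu_x(dp)\Big|\le Ce_\delta(\phi).
\end{equation}
Consequently, $\|\cL\phi-\cL_0\phi\|_{L^\infty}\le CN(\phi)$.
\end{lemma}

\begin{proof}
For almost every $x$, the flight from $(x,p)$ is regular for $\nu_x$-almost every $p$. Following $\psi_\delta$ along it gives
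\[
\phi(\eta(y))-\psi_\delta(y)-I_\delta(y)=\int_0^\infty(\chi_\delta\cV\Psi)(\Theta_sy)\,ds+\sum_{\rm collisions}\chi_\delta[\Psi].
\]
Only the part of the flight with $|p_s|\le u:=|p|\wedge\delta$ contributes to the right side. In Case II, this side is at most $C\|\phi\|_1u^2$, by \eqref{decay}.

In Case I, the integral is at most $C\|\phi\|_3u^3$. The function $p\cdot\nabla r$ increases by $2|p\cdot n|$ at each collision. Between collisions its derivative is at most $C|p_s|$ in absolute value. Hence $\sum|p\cdot n|\le Cu$ on this part of the flight, and the sum over collisions is at most $C\|\phi\|_2u^2$.

Now integrate against $\nu_x$, using $\int u^2\,d\nu_x\le C\delta^{2-\alpha}$. This proves absolute convergence and \eqref{jump}. The last claim follows from \eqref{compare} and the bound on $I_\delta$.
\end{proof}

\subsection{Compactness and absolute continuity}

In Case I the functions $\psi_\delta$ are not specular, so we must bound their wall term. Let
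\[
\omega=\chi_2\,(r+\nabla r\cdot\gamma^{-1}p).
\]
This function is admissible, with $[\omega]\ge c\,p\cdot n$ for $|p|\le1$. By \eqref{ibp}, $|\cV\omega|\le Ch_1$. Write $\cB^m$ for the functional \eqref{weak} of $f^m$. By \eqref{energy}, the nondecreasing functions
\[
\ell^m(t)=t+\cB^m_{0,t}(\omega)
\]
are bounded on $[0,T]$, uniformly for small $m$. By Lemma~\ref{L5}, both functions $C\delta\|\phi\|_2\,\omega\pm\psi_\delta$ are admissible. Hence
\[
|\cB^m_{s,t}(\psi_\delta)|\le C\delta\|\phi\|_2\big(\ell^m(t)-\ell^m(s)\big).
\]
In Case II, $\cB^m_{s,t}(\psi_\delta)=0$, and we set $\ell^m(t)=t$.

Expand $\cV\psi_\delta=\chi_\delta\cV\Psi+\Psi\cV\chi_\delta$ in \eqref{weak}. We have $\chi_\delta|p|^2\le C\delta^2h_\delta$, so Lemma~\ref{L5} and \eqref{energy} control the first term. With \eqref{freeze}, we obtain in both cases
\begin{equation}\label{basic}
\begin{split}
\Big|\la\rho^m_t-\rho^m_s,\phi\ra-\int_s^t\la\rho^m_u,\cK\psi_\delta(\cdot,0)\ra du-\frac1m\int_s^t\la f^m_u,\Psi\cV\chi_\delta\ra du\Big|\qquad&\\
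\le Ce_\delta(\phi)\big(\ell^m(t)-\ell^m(s)\big)+o(1).&
\end{split}
\end{equation}
For fixed $\phi$ and $\delta$, the $o(1)$ is uniform in $s\le t\le T$.

By \eqref{mass} and \eqref{basic},
\[
|\la\rho^m_t-\rho^m_s,\phi\ra|\le C_{\phi,\delta}(t-s)+Ce_\delta(\phi)+o(1).
\]
Since $e_\delta(\phi)\to0$ and $\cN$ is dense in $C(\bar D)$, the families $\rho^m$ are asymptotically equicontinuous. Every sequence $m\to0$ therefore has a subsequence along which $\rho^m_t\to\rho_t$ weakly, locally uniformly in $t$, with $\rho$ weakly continuous. By Helly's theorem, we may also assume that $\ell^m\to\ell$ pointwise.

Pass to the limit in \eqref{basic}, using \eqref{mass} and \eqref{compare}, and then minimize over $\delta$. This shows that $\rho$ satisfies \eqref{relaxed}. Lemma~\ref{L2} and \eqref{U} now give
\[
|\la\rho_t,g\ra|\le C\|g\|_{L^q}\Big(t^{-\kappa}+\int_{[0,t)}(t-u)^{-\kappa}d\ell(u)\Big)\qquad(g\in C(\bar D)).
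\]
By Fubini's theorem, the bracket is finite for almost every $t$. Thus $\rho_t$ is absolutely continuous for almost every $t$.

\subsection{Identification of the jumps}

Fix $t$, and let $E_*=E\cap\{p\ne0\}$. By \eqref{energy}, the measures $m^{-1}\int_0^tf^m_u\,du$ are bounded on each set $\{|p|\ge\epsilon\}$. Along a further subsequence, they converge vaguely on $E_*$ to a measure $Q\ge0$. Put
\[
\Xi(dx,dp)=\Big(\int_0^t\rho_u(dx)\,du\Big)\nu_x(dp).
\]
By the previous subsection, $\Xi$ is absolutely continuous.

If $\psi$ is specular with compact support in $E_*$, then $\cK\psi(x,0)=\int\psi\,d\nu_x$. So \eqref{weak} and \eqref{freeze} give
\begin{equation}\label{transport}
\int\cV\psi\,dQ=-\int\psi\,d\Xi .
\end{equation}
This equation takes the place of the Lyapunov equation. Formally, with $\gamma$ constant and no wall, the choice $\psi=pp^*$ turns it into the Lyapunov equation for $\int pp^*dQ$.

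\begin{lemma}\label{L7}
For every $\delta\le\delta_0$, we have $\int\Psi\,\cV\chi_\delta\,dQ=\int I_\delta\,d\Xi$.
\end{lemma}

\begin{proof}
For $0<\tau\le\infty$, let $Q_\tau=\int_0^\tau(\Theta_s)_\#\Xi\,ds$, where $\#$ denotes the image measure. By Lemma~\ref{L3}, these measures are well defined and absolutely continuous. We first show that $Q\ge Q_\infty$.

Fix $\tau<\infty$. Let $O_\tau$ be the set of interior points of $E_*$ whose backward flight is regular on $[-\tau,0]$ and ends in the interior. This set is open and has full measure. Take $0\le g\in C_c^\infty(O_\tau)$. For $0\le s\le\tau$, set $g_s(y)=g(\Theta_sy)$ if the flight from $y$ is regular on $[0,s]$, and $g_s(y)=0$ otherwise.

The support of $(s,y)\mapsto g_s(y)$ lies in the set swept out by the backward flights from $\operatorname{supp}g$, with both states included at each collision. This set is compact and avoids $p=0$ and all grazing states. Near each of its points, the implicit function theorem shows that $g_s(y)$ is smooth in $(s,y)$, up to the wall. Moreover, $g_s$ is specular and $\partial_sg_s=\cV g_s$. We may therefore use $\psi=\int_0^\tau g_s\,ds$ in \eqref{transport}, with $\cV\psi=g_\tau-g$. This gives
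\[
\int g\,dQ=\int g_\tau\,dQ+\int g\,dQ_\tau\ \ge\int g\,dQ_\tau .
\]
Since $Q_\tau$ is concentrated on $O_\tau$, we get $Q\ge Q_\tau$. Letting $\tau\to\infty$ gives $Q\ge Q_\infty$.

Next, the limit of \eqref{mass} is
\[
\int\cV\chi_\delta\,dQ=\int(1-\chi_\delta)\,d\Xi<\infty.
\]
Integration along flights shows that $\int\cV\chi_\delta\,dQ_\infty$ has the same value. Since $\cV\chi_\delta\ge0$ and $Q\ge Q_\infty$, the measures $\cV\chi_\delta\,Q$ and $\cV\chi_\delta\,Q_\infty$ coincide. Integrating $\Psi$ against them proves the lemma.
\end{proof}

Let $m\to0$ in \eqref{basic} with $s=0$, and apply Lemma~\ref{L7}. The bound \eqref{jump} holds $\rho_u$-almost everywhere for almost every $u$, so
\[
\Big|\la\rho_t-\rho_0,\phi\ra-\int_0^t\la\rho_u,\cL\phi\ra du\Big|\le Ce_\delta(\phi)\,\ell(t).
\]
Let $\delta\to0$. We conclude that every limit point solves \eqref{limit}. Taking the initial laws to have position marginal $\rho_0$ and momentum zero, we also see that \eqref{limit} has a solution for every $\rho_0$.

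\subsection{Uniqueness and end of the proof}

Let $w$ be the difference of two solutions of \eqref{limit}. By Lemma~\ref{L6}, it satisfies \eqref{relaxed} with $\ell(t)=\int_0^t\|w_u\|_{TV}\,du$. Lemma~\ref{L2} gives
\begin{equation}\label{gronwall}
\|w_t\|_{TV}\le\sup_{\|g\|_0\le1}|\la w_0,U_tg\ra|+C\int_0^t(t-u)^{-\kappa}\|w_u\|_{TV}\,du .
\end{equation}
We use the singular Gronwall inequality \cite[Section 7.1]{He}. It says that if the first term on the right is at most $bt^{-\kappa'}$ with $\kappa'<1$, then $\|w_t\|_{TV}\le Cbt^{-\kappa'}$ on $(0,T]$.

With $w_0=0$, this proves uniqueness. All limit points therefore coincide, which proves (ii).

Let $\Pi_t(x,\cdot)$ be the solution started at $x$. For two starting points $x,x'$, estimate \eqref{U} bounds the first term in \eqref{gronwall} by
\[
C\min\big(1,|x-x'|\,t^{-(1+d/q)/\bar\alpha}\big)\le C|x-x'|^\lambda\,t^{-\lambda(1+d/q)/\bar\alpha}\qquad(0<\lambda\le1).
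\]
Choosing $\lambda(1+d/q)<\bar\alpha$ gives H\"older continuity in total variation. Linearity and uniqueness show that $\rho_t=\rho_0\Pi_t$ and that $\Pi_t$ is a semigroup. It is strongly continuous on $C(\bar D)$, because $\|\Pi_t\phi-\phi\|_0\le t\|\cL\phi\|_{L^\infty}$ on the dense set $\cN$. This proves (i).

We prove (iii) by induction on the number of times $t_1<\dots<t_k$. The case $k=1$ is (ii). Let $g_1,\dots,g_{k-1}$ be continuous and strictly positive on $\bar D$. Reweight the probability measure by $\prod_{i<k}g_i(x^m_{t_i})$, normalized. Under the new measure, the laws of $y^m_{t_{k-1}+t}$, $t\ge0$, form a weak solution. Their initial $\theta$-moments tend to zero by Lemma~\ref{L4}. Their initial position marginals converge by the induction hypothesis. Part (ii) then gives convergence of $\E\prod_{i\le k}g_i(x^m_{t_i})$ to the value for $X$, for every continuous $g_k$. Such products determine the joint law, so Theorem~\ref{main} is proved.\qed

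\begin{remark}
It may seem simpler to test with $\phi\circ\eta$, which $\cV$ annihilates. This is the method of \cite{Ce}. It requires applying $\cK$ to $\phi\circ\eta$, and so differentiating the billiard flow near grazing trajectories. Our proof differentiates the flow only on compact sets of regular flights. Note also that $x^m$ is continuous, while $X$ jumps when $\nu\ne0$. The uniform convergence of paths in \cite{HMVW} therefore cannot hold here.
\end{remark}

\section{One dimension}\label{sec:1d}

Let $D=(0,1)$, where the commutation condition is automatic. Put $g(x)=\int_0^x\gamma$. Let $\pi$ be the even, $2g(1)$-periodic function that equals the identity on $[0,g(1)]$. The quantity $g(x)+p$ is constant between collisions, and its image under $\pi$ is unchanged by collisions. Hence
\[
\eta(x,p)=g^{-1}\big(\pi(g(x)+p)\big),\qquad S=-\frac{\gamma'\sigma^2}{2\gamma^3}.
\]
For $\phi=\varphi\circ g$, formula \eqref{gen} becomes
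\[
\cL\phi=F\varphi'+\tfrac12\sigma^2\varphi''+\int\big[\varphi(\pi(g(x)+Gz))-\varphi(g(x))-1_{|z|\le1}Gz\,\varphi'\big]\nu(dz).
\]
Thus $g(X)$ has the It\^o increments $F\,dt+\sigma\,dW+G\,dL$, folded back at the endpoints.

\section{Examples and applications}\label{sec:ex}

\subsection{A charged particle in a planar container}

Let $d=2$, $F=0$, $\sigma=\sqrt2\,I$ and
\[
\gamma=\begin{pmatrix}1&-b\\ b&1\end{pmatrix},
\]
where the constant $b$ represents a magnetic field. This falls under Case I. Here $J=I$ and $S=0$, and the differential part of $\cL$ is $(1+b^2)^{-1}\Delta$. The boundary direction $\gamma^{-1}n$ makes the angle $\arctan|b|$ with the normal. So specular collisions produce oblique reflection in the limit, already when $L=0$. When kicks are present, each jump follows arcs of logarithmic spirals that skip along the wall.

\subsection{Stable noise in an inhomogeneous medium}

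Suppose that $\gamma$ and $G$ are scalar functions and that the noise is as in Case II. A flight then follows the ordinary billiard trajectory, and $|p|$ decreases at rate $\gamma$ per unit length. So $\eta(x,p)$ is the point of that trajectory at which the line integral of $\gamma$ reaches $|p|$. Case II also allows different friction coefficients parallel and perpendicular to the wall, with an arbitrary friction matrix in the interior.

For $\gamma=G=I$ and $F=0$, the operator $-\cL$ is the specular diffusion operator of \cite{Ce}. His scaling corresponds to $m=\varepsilon^\alpha$, with $p/\varepsilon$ as the velocity variable. Part (i) of the theorem shows that this operator defines a strong Feller process, from every starting point, in every smooth bounded domain. For stable noise, this answers the question about mirror reflection in \cite{BCGJ}.

\section{Comparison with the It\^o and Marcus forms}\label{sec:marcus}

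Fix an interior point $x$ and let $p$ be small. Integrating $\frac d{ds}(p_sp_s^*)$ along the flight gives $\int_0^\infty p_sp_s^*\,ds=J[p]+O(|p|^3)$, where
\[
\gamma J[p]+J[p]\gamma^*=pp^* .
\]
By \eqref{ibp},
\[
\eta_i(x,p)=x_i+(\gamma^{-1}p)_i+\partial_l(\gamma^{-1})_{ij}\,J[p]_{jl}+O(|p|^3).
\]
The quadratic term is the noise-induced drift \eqref{lyap}, with $\sigma\sigma^*$ replaced by $pp^*$. The It\^o rule has no quadratic term. The Marcus rule \cite{KPP} for the vector field $\gamma^{-1}(\cdot)p$ has the quadratic term $\frac12\partial_l(\gamma^{-1})_{ij}\,p_j(\gamma^{-1}p)_l$. This agrees with ours for scalar friction, but not in general.

For example, take $\gamma=\operatorname{diag}(\gamma_1(x_2),\gamma_2(x_2))$. The quadratic terms in the first component are
\[
\Big(\frac1{\gamma_1}\Big)'\frac{p_1p_2}{\gamma_1+\gamma_2}\quad\text{for the small-mass limit},\qquad
\Big(\frac1{\gamma_1}\Big)'\frac{p_1p_2}{2\gamma_2}\quad\text{for the Marcus rule}.
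\]

\section{Conclusion}

We have identified the small-mass limit of a Langevin particle with L\'evy noise and state-dependent matrix friction in a smooth reflecting container, and proved that the limiting equation is well posed. The Lyapunov equation of \cite{HMVW} determines the drift. Its measure-valued counterpart \eqref{transport} determines the jumps, and the wall contributes the boundary direction $\gamma^{-1}n$.

The theorem gives no rate of convergence and does not treat domains with corners. It also leaves open the case of pure-jump noise with coefficients that do not commute with the reflection on the wall. There the mirror extension in Lemma~\ref{L5} is not available.

\end{document}
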